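\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\shO}{\mathscr{O}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\derR}{\mathbf{R}}
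\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Partially ample cones of reductive quotients]
{Local cohomology, characteristic varieties, and partially ample cones of reductive quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Totaro's question on the polyhedrality of $q$-ample cones for
projective quotients of smooth affine varieties, of flag varieties, and of their
products by reductive groups. We deduce this from the piecewise
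quasi-polynomiality of the cohomology of line bundles on these quotients. In the
affine case we also characterize $q$-ampleness by means of local cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the higher cohomology of line bundles on complex projective
varieties that are constructed as quotients by reductive groups. We show that the
dimension of each cohomology group is a piecewise quasi-polynomial function of
the line bundle, and we deduce a cone theorem for partially ample classes. This
extends what is known for toric varieties \cite{EMS}, \cite{HKP}, \cite{BOP}, and
for flag varieties by Bott's theorem. For quotients of smooth affine varieties we
also identify the walls: they come from geometric invariant theory on the
cotangent bundle. For quiver moduli they lie in an explicit hyperplane
arrangement.

All of these results rest on one finiteness statement. The cohomology groups of
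all the line bundles on a quotient are isotypic components of the cohomology of a
single open subset of a smooth variety. The latter is usually not finitely
generated over the ring of functions, but it is controlled by holonomic
$\Dmod$-modules. Passing to an associated graded module does not change the
isotypic components, and it turns a problem about higher cohomology into one
about a finitely generated module over a commutative ring.

\medskip

\noindent
{\bf Partially ample cones.}
Let $X$ be a projective variety of dimension $n\ge 1$, and let $q\ge 0$. A line
bundle $L$ on $X$ is \emph{$q$-ample} if for each coherent sheaf $\shF$ we have
$$H^i(X,\shF\otimes L^k)=0\quad\text{for all } i>q \text{ and } k\gg 0.$$
Totaro \cite{Totaro} showed that this condition defines an open cone $\Amp_q(X)$,
usually not convex, in the real N\'eron--Severi space $N^1(X)$. He asked in
\cite[\S11]{Totaro} whether, for a Fano variety, each $\Amp_q(X)$ is the interior
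of a finite union of rational polyhedral cones. This holds for $q=0$ by the Cone
Theorem, and for $q=n-1$ by \cite{BCHM}. For arbitrary $q$, the classes of
varieties for which we know of a positive answer in the literature are flag
varieties, by Bott's theorem, and simplicial toric varieties, by work of
Broomhead, Ottem and Prendergast-Smith \cite{BOP}.

We consider the following class, which contains both. Let $G$ be a connected
reductive group. Suppose that $G$ acts on a smooth affine variety $W$, and that
it acts on a flag variety $K/P$ through a homomorphism to the simply connected
semisimple group $K$. Either of the two varieties may be a point. We say that a
projective variety $X$ is a \emph{reductive quotient} if, for some such data,
there are a $G$-stable open subset $U\subseteq W\times K/P$ and a good quotient
$$\pi\colon U\longrightarrow X=U\git G.$$
The action need not be free, and $X$ may be singular. Examples include projective
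toric varieties, moduli spaces of semistable representations of acyclic quivers
(many of which are Fano, see \cite{FRS}), and GIT quotients of products of flag
varieties, such as the moduli spaces of configurations of points or of linear
subspaces.

\begin{intro-theorem}\label{thm:cone}
If $X$ is a reductive quotient, then for every $q\ge0$ the cone $\Amp_q(X)$ is
the interior of a finite union of rational polyhedral cones. Its complement in
$N^1(X)$ is also a finite union of rational polyhedral cones.
\end{intro-theorem}

This settles Totaro's question for reductive quotients, whether or not they are
Fano. It does not settle it for arbitrary Fano varieties, and it should not be
read as evidence for that case: the smoothness of $W$ is essential to the proof.

\medskip

\noindent
{\bf Cohomology of line bundles.}
Theorem~\ref{thm:cone} follows from an exact statement about each cohomology
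group. We call a finite list $A$ of vectors in $\ZZ^r$ \emph{pointed} if no
nontrivial $\NN$-linear combination of its members is zero. Its \emph{partition
function} $p_A(a)$ is then the number of ways of writing $a\in\ZZ^r$ as an
$\NN$-linear combination of the members of $A$. Given line bundles
$L_1,\ldots,L_r$, we write $L^a=L_1^{a_1}\otimes\cdots\otimes L_r^{a_r}$.

\begin{intro-theorem}\label{thm:partition}
Let $L_1,\ldots,L_r$ be line bundles on a reductive quotient $X$. For every $i$
there are finitely many pointed lists $A_{ij}$ in $\ZZ^r$ and vectors
$b_{ij}\in\ZZ^r$ such that
$$h^i(X,L^a)=\sum_j p_{A_{ij}}(a-b_{ij})\quad\text{for all } a\in\ZZ^r.$$
In particular, $a\mapsto h^i(X,L^a)$ is a quasi-polynomial on each face of a
finite arrangement of rational affine hyperplanes.
\end{intro-theorem}

Recall that K\"uronya's asymptotic cohomological functions \cite{Kuronya} are
defined by
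$$\widehat h^i(L)=\limsup_{k\to\infty}\frac{h^i(X,L^k)}{k^n/n!}.$$
The next statement was proved for toric varieties by Hering, K\"uronya and Payne
\cite{HKP}.

\begin{intro-corollary}\label{cor:asymptotic}
If $X$ is a reductive quotient, then there is a finite complete rational fan in
$N^1(X)$ such that on each of its cones every $\widehat h^i$ is a polynomial with
rational coefficients.
\end{intro-corollary}

\noindent
{\bf A criterion for partial ampleness.}
Suppose now that there is no flag factor, so that $U$ is an open subset of the
smooth affine variety $W$. Let $m=\dim W$ and $Z=W\smallsetminus U$. We say that
a character $\chi$ of $G$ \emph{descends} if it is trivial on the stabilizers of
the closed orbits in $U$. The $\chi$-eigenfunctions in $\pi_*\shO_U$ then form a
line bundle $L_\chi$ on $X$. If $W$ is a representation of $G$, every line bundle
on $X$ is of this form. A point of $T^*W$ is \emph{$\chi$-semistable} if some
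regular function on $T^*W$ of weight $\chi^d$, with $d>0$, does not vanish there.

We give the criterion in $\Dmod$-module, birational and topological form. For the
second of these, let $f\colon\widetilde W\to W$ be a projective log resolution of
$(W,Z)$ which is an isomorphism over $U$, and let $E=f^{-1}(Z)_{\rm red}$. The
differential of $f$ is a section of $\Omega^1_{\widetilde W}(\log E)\otimes
f^*T_W$. Multiplication by it defines a Koszul complex
$$\mathcal K^\bullet:\quad
f^*\Sym T_W\to\Omega^1_{\widetilde W}(\log E)\otimes f^*\Sym T_W\to\cdots\to
\omega_{\widetilde W}(E)\otimes f^*\Sym T_W,$$
which we place in degrees $-m,\ldots,0$. We regard its higher direct images as
sheaves on $T^*W$. For the third, fix an algebraic Whitney stratification of $W$
with connected strata, such that $U$ is a union of strata. We write $N_S$ for a
small normal slice to a stratum $S$, and $\ell_S\subseteq N_S$ for the complex
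link.

\begin{intro-theorem}\label{thm:criterion}
For a character $\chi$ that descends and an integer $q\ge0$, the following are
equivalent:
\begin{enumerate}
\item $L_\chi$ is $q$-ample.
\item For all $i>q$, the characteristic variety of $\cH^{i+1}_Z(\shO_W)$ has no
$\chi$-semistable point.
\item For all $i>q$, the sheaf $R^if_*\mathcal K^\bullet$ vanishes on the
$\chi$-semistable locus of $T^*W$.
\item For every stratum $S$ whose conormal bundle has a $\chi$-semistable point,
$$H^k(N_S\cap U,\ell_S\cap U;\CC)=0\quad\text{for all } k>q+m-\dim S.$$
\end{enumerate}
\end{intro-theorem}

In particular, the $q$-ampleness of $L_\chi$ depends only on the
$\chi$-semistable locus in $T^*W$. When the actions are free, the same method
expresses $\widehat h^i(L_\chi)$ as the degree of the quotient of a
characteristic cycle; see Proposition~\ref{prop:volume}. For quivers we obtain:

\begin{intro-corollary}\label{cor:quiver}
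Let $X$ be a moduli space of semistable representations of an acyclic quiver,
with dimension vector $d$ and any stability parameter. For every $q$, whether
$L_\chi$ is $q$-ample depends only on the signs of the numbers $\chi\cdot e$,
where $e$ runs over the dimension vectors with $0\le e\le d$.
\end{intro-corollary}

Several of the ideas used below come from earlier work. The use of
$\Dmod$-modules to obtain finiteness properties of local cohomology is due to
Lyubeznik \cite{Lyubeznik}, and equivariant holonomic modules were applied to the
local cohomology of modules of covariants by Van den Bergh \cite{VdB}. Our
treatment of the flag factor follows Demazure's proof of Bott's theorem
\cite{Demazure}. It uses the intertwining functors of Beilinson and Bernstein
\cite{BB}, realized as Fourier transforms in the manner of Gelfand--Graev and
Kazhdan--Laumon; see \cite{BBP}. Condition (3) in Theorem~\ref{thm:criterion}
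relies on the birational description of the Hodge filtration on local cohomology
due to Musta\c{t}\u{a} and Popa \cite{MP}.

\medskip

\noindent
{\bf Notation.} Varieties are irreducible and defined over $\CC$. A
representation of an algebraic group means a rational representation, possibly of
infinite dimension. For a representation $M$ and a character $\chi$, we denote
the $\chi$-eigenspace by $M_\chi$. All $\Dmod$-modules are algebraic left
modules, quasi-coherent over the structure sheaf.

\section{Background}

\subsection{Partially ample line bundles}
Let $X$ be a projective variety. By definition, $\Amp_q(X)$ consists of the
classes $c[L]+\xi$, where $c>0$ is real, $L$ is a $q$-ample line bundle, and
$\xi$ is an ample real class. It is thus stable under adding ample classes. We
will use the following result.

\begin{theorem}[{\cite[\S8]{Totaro}}]\label{thm:Totaro}
The cone $\Amp_q(X)$ is open in $N^1(X)$, and a line bundle is $q$-ample if and
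only if its class lies in $\Amp_q(X)$.
\end{theorem}

It is well known that $q$-ampleness can be tested on a generating family of
sheaves.

\begin{lemma}\label{lem:test}
Suppose that every coherent sheaf on $X$ is a quotient of a finite direct sum of
members of a family $(\shE_t)$ of coherent sheaves. If for each $t$ we have
$H^i(X,\shE_t\otimes L^k)=0$ for all $i>q$ and $k\gg0$, then $L$ is $q$-ample.
\end{lemma}

\begin{proof}
We prove the vanishing in degree $i>q$ for all coherent sheaves by descending
induction on $i$, the case $i>\dim X$ being clear. Given $\shF$, choose an exact
sequence $0\to\shF'\to\shE\to\shF\to0$, with $\shE$ a finite sum of members of
the family. For $k\gg0$, the outer terms of the exact sequence
$$H^i(X,\shE\otimes L^k)\to H^i(X,\shF\otimes L^k)\to
H^{i+1}(X,\shF'\otimes L^k)$$
are zero.
\end{proof}

\subsection{Representations of finite type}
Recall that a good quotient $\pi\colon U\to X$ is an affine $G$-invariant
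morphism with $\shO_X=(\pi_*\shO_U)^G$. Since taking invariants is exact, for
each line bundle $L$ on $X$ we have
\begin{equation}\label{eq:invariants}
H^i(X,L)\simeq H^i(U,\pi^*L)^G.
\end{equation}

The following terminology will be convenient.

\begin{definition}
A representation of a reductive group $\Gamma$ is \emph{of finite type} if it is
isomorphic, as a representation, to a finitely generated $\Gamma$-equivariant
module over a finitely generated commutative $\CC$-algebra with a rational action
of $\Gamma$.
\end{definition}

A finite direct sum of representations of finite type is of finite type, as one
sees by taking the product of the algebras. If $M$ is of finite type and
$\Gamma_0\subseteq\Gamma$ is a closed normal subgroup, then $M^{\Gamma_0}$ is a
representation of $\Gamma/\Gamma_0$ of finite type, by Hilbert's finiteness
theorem.

\begin{lemma}\label{lem:partition}
Let $M=\bigoplus_{a\in\ZZ^r}M_a$ be a representation of $(\CC^*)^r$ of finite
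type, with all $M_a$ finite-dimensional. Then there are finitely many pointed
lists $A_j$ and vectors $b_j$ such that $\dim M_a=\sum_jp_{A_j}(a-b_j)$ for all
$a$.
\end{lemma}

\begin{proof}
We may assume that $M=F/F'$, where $F$ is a graded free module of finite rank
over a $\ZZ^r$-graded polynomial ring $\CC[y_1,\ldots,y_s]$, and $F'$ is a graded
submodule. Fix a monomial order on $F$. The monomials outside the initial
submodule of $F'$ form a homogeneous basis of $M$.

Let $D$ exceed all the exponents in a finite set of monomial generators of this
initial submodule. Group the monomials of $F$ according to the basis vector of
$F$ that they involve, and according to the minimum of $D$ and the exponent of
$y_t$, for each $t$. There are finitely many groups, and each one is either
contained in the initial submodule or disjoint from it. Hence, as a graded vector
space, $M$ is a finite direct sum of spaces of the form
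$u_j\cdot\CC[y_t\mid t\in J_j]$. We take $b_j=\deg u_j$ and
$A_j=(\deg y_t)_{t\in J_j}$. This list is pointed, since otherwise $M_{b_j}$
would have infinite dimension.
\end{proof}

We write $\cone(A)$ for the real convex cone spanned by $A$. The structure of
partition functions is classical.

\begin{theorem}[see \cite{Sturmfels}]\label{thm:Sturmfels}
For a pointed list $A$, there is a finite rational fan with support $\cone(A)$
such that on the lattice points of each of its cones, $p_A$ agrees with a
quasi-polynomial with rational coefficients.
\end{theorem}

\subsection{$\Dmod$-modules and local cohomology}\label{scn:Dmod}
Our reference for $\Dmod$-modules is \cite{HTT}. By a \emph{holonomic complex} on
a smooth variety $V$ we mean an object of the bounded derived category of
$\Dmod_V$-modules with holonomic cohomology. Such complexes are preserved by
direct and inverse images. In particular, if $j\colon U\hookrightarrow V$ is an
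open embedding with complement $Z$, then $\derR j_*\shO_U$ is a holonomic
complex, and
\begin{equation}\label{eq:local}
R^ij_*\shO_U\simeq\cH^{i+1}_Z(\shO_V)\quad\text{for } i\ge1.
\end{equation}
Every coherent $\Dmod_V$-module $\Mmod$ has a good filtration $F$. The associated
graded module $\Gr^F\Mmod$ is a coherent sheaf on $T^*V$, whose support and cycle
are the characteristic variety $\Ch(\Mmod)$ and the characteristic cycle of
$\Mmod$.

We will also need the Fourier transform. Let $\shE$ be a locally free sheaf of
rank two on a smooth variety $Q$, and let $\mathbf E=\Spec_Q\Sym\shE^\vee$ be its
total space. We identify $\Dmod$-modules on $\mathbf E$ with their
sheaf-theoretic direct images on $Q$. Let ${\rm Mod}(\shE)$ be the category of
those $\Dmod_{\mathbf E}$-modules that decompose as $C=\bigoplus_{k\in\ZZ}C_k$,
where the fiberwise Euler vector field acts on $C_k$ by $k$. The Fourier
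transform \cite[\S7]{Brylinski} is a canonical exact equivalence
\begin{equation}\label{eq:Fourier}
{\rm Mod}(\shE)\to{\rm Mod}(\shE^\vee),\qquad C\mapsto\widehat C,\qquad
\widehat C_k=C_{-k-2}\otimes_{\shO_Q}(\det\shE)^{-1},
\end{equation}
and it preserves holonomic modules. In fiber coordinates $x_1,x_2$, with dual
coordinates $y_1,y_2$, it is obtained by letting $y_t$ act as $-\partial_{x_t}$
and $\partial_{y_t}$ as $x_t$. The change of degree comes from the identity
$\sum y_t\partial_{y_t}=-\sum x_t\partial_{x_t}-2$.

\section{Cohomology of open subsets and the cone theorem}

Let $B\subseteq K$ be a Borel subgroup with maximal torus $T$, and put $Y=K/B$.
We denote by $\Lambda$ the weight lattice, by $\Lambda_+$ the monoid of dominant
weights, by $\varpi_\alpha$ the fundamental weight attached to a simple root
$\alpha$, and by $\rho$ the sum of the fundamental weights. The line bundles
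$\shO(\lambda)$ on $Y$ are indexed so that dominant weights give the globally
generated ones. Each has a unique $K$-linearization, and we use the same notation
for its pullback to $W\times Y$. We write $v\cdot\lambda=v(\lambda+\rho)-\rho$
for the dot action of the Weyl group.

\subsection{Dominant weights}
Let $\mathfrak k$ be the Lie algebra of $K$, and consider the
$\Lambda_+$-graded polynomial ring
$$C_Y=\Sym\Big(\bigoplus_\alpha H^0\big(Y,\shO(\varpi_\alpha)\big)\Big).$$
The Lie algebra $\mathfrak k$ acts on $C_Y$ by derivations, so we can form the
$\Lambda_+$-graded algebra
$$\cR=\Gamma(W,\Dmod_W)\otimes\big(C_Y\rtimes U(\mathfrak k)\big).$$
We filter $\cR$ using the order of differential operators and the standard
filtration on $U(\mathfrak k)$, with $C_Y$ in filtration degree zero. Then
$$\Gr\cR=\shO(T^*W)\otimes C_Y\otimes\Sym\mathfrak k$$
is a finitely generated commutative algebra. In particular, $\cR$ is Noetherian.
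The group $G$ acts rationally on $\cR$, preserving the grading and the
filtration.

Fix $\mu\in\Lambda$. For a $\Dmod$-module $\Mmod$ on $W\times Y$, the algebra
$\cR$ acts on the sheaf $\bigoplus_{\nu\in\Lambda_+}\Mmod\otimes\shO(\mu+\nu)$,
functorially in $\Mmod$. Here $\Gamma(W,\Dmod_W)$ acts on $\Mmod$, the ring $C_Y$
acts by multiplication, and $\mathfrak k$ acts by the Leibniz rule, through
vector fields on $\Mmod$ and through the linearization on $\shO(\mu+\nu)$.

\begin{proposition}\label{prop:dominant}
For every holonomic complex $\Mmod$ on $W\times Y$ and every $i$, the graded
$\cR$-module
$$H=\bigoplus_{\nu\in\Lambda_+}H^i\big(W\times Y,\Mmod\otimes\shO(\mu+\nu)\big)$$
is finitely generated.
\end{proposition}

\begin{proof}
The hypercohomology spectral sequence consists of $\cR$-modules. Since $\cR$ is
Noetherian, we may therefore assume that $\Mmod$ is a single module. Choose a
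good filtration $F$ on $\Mmod$.

The tangent bundle of $Y$ is generated by $\mathfrak k$, and each
$\shO(\varpi_\alpha)$ is globally generated. Thus the sheaf of algebras
$\Sym T_{W\times Y}\otimes\bigoplus_{\nu\in\Lambda_+}\shO(\nu)$ defines a closed
subscheme of $Y\times\Spec\Gr\cR$, and
$\bigoplus_\nu\Gr^F\Mmod\otimes\shO(\mu+\nu)$ is a coherent sheaf on it. As $Y$
is projective, the $\Gr\cR$-module
$$H'=\bigoplus_{p,\nu}H^i\big(W\times Y,\Gr^F_p\Mmod\otimes\shO(\mu+\nu)\big)$$
is finitely generated.

Put $H_p=\bigoplus_\nu H^i\big(W\times Y,F_p\Mmod\otimes\shO(\mu+\nu)\big)$. The
images of the $H_p$ in $H$ form a filtration which is bounded below, exhaustive,
and compatible with the filtration on $\cR$. The $\Gr\cR$-module
$\bigoplus_p{\rm Coker}(H_{p-1}\to H_p)$ injects into $H'$ by the long exact
sequence in cohomology, and it surjects onto $\Gr H$. Hence $\Gr H$ is finitely
generated over $\Gr\cR$, and so $H$ is finitely generated over $\cR$.
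\end{proof}

\subsection{Crossing a wall}
The next lemma is the rank one case of the intertwining property in \cite{BB}.
We include a proof, since we need it in families and with its compatibility with
automorphisms. The important feature is that $\Mmod'$ does not depend on the line
bundle.

\begin{lemma}\label{lem:wall}
Let $\shE$ be a locally free sheaf of rank two on a smooth variety $Q$, and let
$p\colon\mathbf P\to Q$ be the bundle of lines in $\shE$. There is a functor
$\Mmod\mapsto\Mmod'$ on holonomic complexes on $\mathbf P$ with the following
property. For each line bundle $L$ on $\mathbf P$ of degree $d\le-1$ on the
fibers of $p$, there is a natural isomorphism
$$\derR p_*(\Mmod\otimes L)\simeq
\derR p_*\big(\Mmod'\otimes L\otimes\omega_{\mathbf P/Q}^{\,d+1}\big).$$
The functor and the isomorphisms are compatible with automorphisms of the pair
$(Q,\shE)$.
\end{lemma}

\begin{proof}
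We use the notation in \S\ref{scn:Dmod}.

\noindent
\emph{Step 1.}
Restriction to the complement of the zero section, followed by descent, is an
exact functor $C\mapsto\widetilde C$ from ${\rm Mod}(\shE)$ to
$\Dmod_{\mathbf P}$-modules. Its right adjoint is
$\Gamma_*\Mmod=\bigoplus_{k\in\ZZ}p_*\Mmod(k)$. The derived functor
$\derR\Gamma_*$ is the pullback to the complement of the zero section, followed
by the direct image to $\mathbf E$. Both $C\mapsto\widetilde C$ and
$\derR\Gamma_*$ therefore preserve holonomic complexes.

We claim that for every bounded complex $C$ in ${\rm Mod}(\shE)$, the adjunction
map induces isomorphisms
\begin{equation}\label{eq:adjunction}
C_k\simeq\derR p_*\widetilde C(k)\quad\text{for } k\ge-1.
\end{equation}
Indeed, the cohomology modules of the cone of $C\to\derR\Gamma_*\widetilde C$ are
objects of ${\rm Mod}(\shE)$ supported on the zero section. By Kashiwara's
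equivalence, such a module is locally generated under
$\partial_{x_1},\partial_{x_2}$ by sections annihilated by $x_1,x_2$. The Euler
field acts on these sections by $-2$. The module is thus concentrated in degrees
$\le-2$, which proves the claim.

\noindent
\emph{Step 2.}
Let $p^\vee\colon\mathbf P^\vee\to Q$ be the bundle of lines in $\shE^\vee$.
Given $\Mmod$, put $C=\derR\Gamma_*\Mmod$, and let $\Mmod'$ be the complex on
$\mathbf P^\vee$ associated to $\widehat C$. It is holonomic. We apply
\eqref{eq:adjunction} to $\widehat C$ and use \eqref{eq:Fourier} to obtain
$$\derR p_*\Mmod(-k-2)=C_{-k-2}\simeq\widehat C_k\otimes\det\shE\simeq
\derR p^\vee_*\Mmod'(k)\otimes\det\shE\quad\text{for } k\ge-1.$$
Since $\shE$ has rank two, there is a canonical identification
$\mathbf P^\vee=\mathbf P$, under which
$\shO_{\mathbf P^\vee}(1)=\shO_{\mathbf P}(1)\otimes p^*\det\shE$. Moreover,
$\omega_{\mathbf P/Q}=\shO_{\mathbf P}(-2)\otimes p^*(\det\shE)^{-1}$. With
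$d=-k-2$, it follows that
$$\shO_{\mathbf P^\vee}(k)\otimes p^*\det\shE=
\shO_{\mathbf P}(k)\otimes p^*(\det\shE)^{k+1}=
\shO_{\mathbf P}(d)\otimes\omega_{\mathbf P/Q}^{\,d+1}.$$
This gives the isomorphism for $L=\shO_{\mathbf P}(d)$. In general we have
$L=\shO_{\mathbf P}(d)\otimes p^*p_*\big(L(-d)\big)$, and we use the projection
formula. None of the functors or morphisms above involves a choice, so the last
assertion follows by transport of structure.
\end{proof}

\subsection{The finiteness theorem}
We can now prove the main technical result. It does not require the existence of
a quotient.

\begin{theorem}\label{thm:finite}
Let $U\subseteq W\times Y$ be a $G$-stable open subset. For every $i$, the
representation
$$\bigoplus_{\lambda\in\Lambda}H^i\big(U,\shO(\lambda)\big)$$
of $G\times T$, where $T$ acts on the summand indexed by $\lambda$ through the
character $\lambda$, is of finite type.
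\end{theorem}

\begin{proof}
\emph{Step 1.}
We first divide $\Lambda$ into finitely many pieces. Each $\lambda$ can be
written uniquely as $v\cdot\mu$, where $\mu+\rho$ is dominant and $v$ has minimal
length in its coset modulo the stabilizer of $\mu+\rho$. The condition on $v$
says that $v(\alpha)>0$ for all simple roots $\alpha$ orthogonal to $\mu+\rho$.
Thus
$$\Lambda=\bigsqcup_v\,v\cdot(\mu_v+\Lambda_+),\quad\text{where}\quad
\mu_v=-\sum_{v(\alpha)>0}\varpi_\alpha.$$
It is therefore enough to show that, for a fixed element $v$ of the Weyl group,
the representation
$$H_v=\bigoplus_{\nu\in\Lambda_+}H^i\big(U,\shO(v\cdot(\mu_v+\nu))\big)$$
is of finite type.

\noindent
\emph{Step 2.}
Choose a reduced expression $v=s_1\cdots s_\ell$, where $s_t$ is the reflection
in the simple root $\alpha_t$. For $\mu\in\mu_v+\Lambda_+$, put
$\lambda_t=(s_{t+1}\cdots s_\ell)\cdot\mu$, so that $\lambda_0=v\cdot\mu$ and
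$\lambda_\ell=\mu$. The root $\beta_t=s_\ell\cdots s_{t+1}(\alpha_t)$ is
positive, hence
$$d_t:=\langle\lambda_{t-1},\alpha_t^\vee\rangle
=-1-\langle\mu+\rho,\beta_t^\vee\rangle\le-1.$$
Let $P_t$ be the minimal parabolic subgroup attached to $\alpha_t$. The
projection $W\times Y\to W\times K/P_t$ is the bundle of lines in the dual of the
direct image of $\shO(\varpi_{\alpha_t})$, which is a $G$-equivariant bundle of
rank two. Its relative canonical bundle is $\shO(-\alpha_t)$. The line bundle
$\shO(\lambda_{t-1})$ has degree $d_t$ on its fibers, and
$\lambda_t=\lambda_{t-1}-(d_t+1)\alpha_t$.

We apply Lemma~\ref{lem:wall} to these projections for $t=1,\ldots,\ell$ in turn,
starting with $\derR j_*\shO_U$, where $j$ is the inclusion of $U$. The result is
a holonomic complex $\Mmod_v$ on $W\times Y$, independent of $\mu$, and
isomorphisms
\begin{equation}\label{eq:chamber}
H^i\big(U,\shO(v\cdot\mu)\big)\simeq
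H^i\big(W\times Y,\Mmod_v\otimes\shO(\mu)\big)
\quad\text{for all }\mu\in\mu_v+\Lambda_+.
\end{equation}
By Proposition~\ref{prop:dominant}, they make $H_v$ a finitely generated
$\cR$-module.

\noindent
\emph{Step 3.}
For each $g\in G$, the natural isomorphism
$g^*\derR j_*\shO_U\simeq\derR j_*\shO_U$ induces an isomorphism
$g^*\Mmod_v\simeq\Mmod_v$, and hence an operator on the right-hand side of
\eqref{eq:chamber}. By the last assertion in Lemma~\ref{lem:wall}, this operator
corresponds to the action of $g$ on the left-hand side. The action of $\cR$ is
functorial, so $g(ru)=g(r)g(u)$ for $r\in\cR$ and $u\in H_v$. Let $T$ act on the
part of $\cR$ of degree $\nu$ through the character $v(\nu)$. Since
$v\cdot(\mu+\nu)=v\cdot\mu+v(\nu)$, the $\cR$-module $H_v$ is
$(G\times T)$-equivariant.

The representation $H_v$ is rational, as it is a sum of cohomology groups of
linearized line bundles. It is therefore generated over $\cR$ by a
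finite-dimensional subrepresentation $V$. The subspaces $F_p\cR\cdot V$ form an
exhaustive filtration of $H_v$ by subrepresentations, and the associated graded
module is finitely generated over $\Gr\cR$. By complete reducibility, it is
isomorphic to $H_v$ as a representation of $G\times T$.
\end{proof}

\subsection{Line bundles on a quotient}
We now deduce the first three results in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Let $\pi\colon U\to X$ be a good quotient, with $U\subseteq W\times K/P$ and
$P\supseteq B$. We first express the $L_t$ in terms of characters. Choose a
Cartier divisor representing $L_t$, pull it back to $U$, and let $D_t$ be the
closure of the result in $W\times K/P$. This is a $G$-invariant divisor on a
smooth variety, so $\shO(D_t)$ is a $G$-linearized line bundle extending
$\pi^*L_t$. Since $H^1(K/P,\shO)=0$, we have
$\Pic(W\times K/P)=\Pic(W)\times\Pic(K/P)$, and we can write
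$$\shO(D_t)\simeq N_t\boxtimes\shO(\lambda_t).$$
The line bundle $N_t$ is the direct image of $\shO(D_t)\otimes\shO(-\lambda_t)$
on $W$. It thus has a $G$-linearization for which this isomorphism is
equivariant.

Let $W'=\Spec_W\bigoplus_{a\in\ZZ^r}N^a$. This is a torus torsor over $W$, hence
a smooth affine variety, and $G\times(\CC^*)^r$ acts on it. Let $U'$ be the
inverse image of $U$ in $W'\times Y$. The derived direct image of $\shO_Y$ on
$K/P$ is $\shO_{K/P}$. Therefore, for $\lambda\in\Pic(K/P)\subseteq\Lambda$, we
have
$$H^i\big(U',\shO(\lambda)\big)\simeq
\bigoplus_{a\in\ZZ^r}H^i\big(U,N^a\boxtimes\shO(\lambda)\big).$$
By Theorem~\ref{thm:finite}, the representation
$H=\bigoplus_{\lambda\in\Lambda}H^i\big(U',\shO(\lambda)\big)$ of
$G\times(\CC^*)^r\times T$ is of finite type. Let $T_0\subseteq(\CC^*)^r\times T$
be the common kernel of the characters $(a,\sum_ta_t\lambda_t)$, for $a\in\ZZ^r$.
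By \eqref{eq:invariants},
$$H^{G\times T_0}\simeq\bigoplus_{a\in\ZZ^r}H^i(X,L^a).$$
This is a representation of $(\CC^*)^r$ of finite type, and its weight spaces are
finite-dimensional since $X$ is projective. The formula in the theorem follows
from Lemma~\ref{lem:partition}, and the last assertion from
Theorem~\ref{thm:Sturmfels}.
\end{proof}

For the next two proofs, we choose $L_1,\ldots,L_r$ whose classes form a basis of
$N^1(X)$, and use them to identify $N^1(X)$ with $\RR^r$. We take $A_{ij}$ and
$b_{ij}$ as in Theorem~\ref{thm:partition}.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Consider the closed set
$$\Sigma_q=\bigcup_{i>q}\bigcup_j\cone(A_{ij}).$$

\noindent
\emph{Step 1.}
We show that for $a\in\ZZ^r$, the line bundle $L^a$ is $q$-ample if and only if
$a\notin\Sigma_q$. If $a\in\cone(A_{ij})$ with $i>q$, then $da$ is an
$\NN$-linear combination of $A_{ij}$ for some integer $d>0$. Hence
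$H^i(X,L^{b_{ij}}\otimes L^{kda})\ne0$ for all $k\ge0$, and $L^a$ is not
$q$-ample.

Suppose that $a\notin\Sigma_q$, and let $c\in\ZZ^r$. Since $\Sigma_q$ is a closed
cone, for $k\gg0$ none of the vectors $ka+c-b_{ij}$ lies in $\Sigma_q$. Thus
$H^i(X,L^c\otimes L^{ka})=0$ for all $i>q$ and $k\gg0$. The line bundles $L^c$
include the negative powers of an ample line bundle, so $L^a$ is $q$-ample by
Lemma~\ref{lem:test}.

\noindent
\emph{Step 2.}
We show that $\Amp_q(X)=\RR^r\smallsetminus\Sigma_q$. By Step 1 and
Theorem~\ref{thm:Totaro}, these two open cones have the same rational points.
Rational points are dense in each $\cone(A_{ij})$, so $\Amp_q(X)$ does not meet
$\Sigma_q$. Conversely, let $\xi\notin\Sigma_q$. The set of $\eta\notin\Sigma_q$
such that $\xi-\eta$ is ample is open and nonempty, so it contains a rational
point $\eta$. Then $\eta\in\Amp_q(X)$, and hence $\xi\in\Amp_q(X)$. This proves
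the second assertion in the theorem.

\noindent
\emph{Step 3.}
Choose a finite arrangement of rational hyperplanes through the origin such that
$\Sigma_q$ is a union of its faces. The closure $\Pi$ of $\Amp_q(X)$ is then a
finite union of closed chambers. It remains to check that no point
$\xi\in\Sigma_q$ is interior to $\Pi$. Since $\Amp_q(X)$ is stable under adding
ample classes, the open set $\xi-\Amp_0(X)$ is disjoint from $\Amp_q(X)$, and
therefore from $\Pi$. It has $\xi$ in its closure, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
By \cite{Kuronya}, the function $\widehat h^i$ is finite, depends only on the
numerical class, and extends to a continuous function on $N^1(X)$ which is
homogeneous of degree $n$. By Theorem~\ref{thm:Sturmfels}, there is a finite
arrangement of rational hyperplanes through the origin, including the coordinate
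hyperplanes, such that each $p_{A_{ij}}$ is a quasi-polynomial on each open
chamber. Fix such a chamber $\sigma$.

If $a\in\sigma$, then all $ka-b_{ij}$ lie in $\sigma$ for $k\gg0$. It follows
that there are a sublattice $\Lambda'\subseteq\ZZ^r$ of finite index and a
polynomial $\varphi$ with rational coefficients such that
$$h^i(X,L^{ka})=\varphi(ka)\quad\text{for } a\in\sigma\cap\Lambda'
\text{ and } k\gg0.$$
The left-hand side is $O(k^n)$, and $\sigma\cap\Lambda'$ is Zariski dense, so
$\deg\varphi\le n$. If $\varphi_n$ is the part of $\varphi$ of degree $n$, then
$\widehat h^i=n!\,\varphi_n$ on $\sigma\cap\Lambda'$. By homogeneity and
continuity, the equality holds on the closure of $\sigma$.
\end{proof}

\begin{remark}[Singular ambient varieties]
One cannot allow $W$ to be singular. If $L$ is ample on a projective variety $X$,
then $X$ is the quotient by $\CC^*$ of the complement of the vertex in
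$\Spec\bigoplus_{k\ge0}H^0(X,L^k)$. When $X$ is an abelian surface of Picard
number at least three, the vertex is the only singular point, and the ample cone
of $X$ is not polyhedral.
\end{remark}

\section{A criterion for partial ampleness}

From now on, $U$ is an open subset of the smooth affine $m$-dimensional variety
$W$, with inclusion $j$, complement $Z$, and projective good quotient
$\pi\colon U\to X$.

\subsection{The Hodge filtration and characteristic varieties}\label{scn:Hodge}
The $\Dmod_W$-module $R^ij_*\shO_U$ underlies a mixed Hodge module \cite{Saito},
and so it has a distinguished good filtration $F$, its Hodge filtration. We put
$$M^i=H^i(U,\shO_U)=\Gamma(W,R^ij_*\shO_U),\qquad \overline M^i=\Gr^FM^i,\qquad
R=\shO(T^*W).$$
The Hodge filtration is preserved by the automorphisms of the pair $(W,U)$, and
in particular by $G$. Thus $\overline M^i$ is a finitely generated
$G$-equivariant $R$-module with support $\Ch(R^ij_*\shO_U)$, and
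\begin{equation}\label{eq:same}
\overline M^i\simeq M^i\quad\text{as representations of } G.
\end{equation}

The birational description of this filtration in \cite[\S4]{MP} is as follows.
With the notation in the Introduction, let $A^\bullet$ be the logarithmic de Rham
complex $\Omega^\bullet_{\widetilde W}(\log E)\otimes f^*\Dmod_W$, placed in
degrees $-m,\ldots,0$. Filter it so that the term of $F_pA^\bullet$ involving
$k$-forms is $\Omega^k_{\widetilde W}(\log E)\otimes f^*F_{p+k}\Dmod_W$. For all
$i\ge0$, there is an isomorphism of right $\Dmod_W$-modules
$R^if_*A^\bullet\simeq R^ij_*\omega_U$. As a consequence of Saito's strictness
theorem, the maps
$$R^if_*F_pA^\bullet\longrightarrow R^if_*A^\bullet$$
are injective, and their images form the Hodge filtration.

\begin{lemma}\label{lem:Koszul}
For all $i\ge0$, there is an isomorphism of sheaves on $T^*W$
$$R^if_*\mathcal K^\bullet\simeq\omega_W\otimes\Gr^FR^ij_*\shO_U.$$
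\end{lemma}

\begin{proof}
We have $\Gr^FA^\bullet=\mathcal K^\bullet$. By the injectivity in degrees $i$
and $i+1$, the long exact sequence of higher direct images gives short exact
sequences
$$0\to R^if_*F_{p-1}A^\bullet\to R^if_*F_pA^\bullet\to
R^if_*\Gr^F_pA^\bullet\to0.$$
They are compatible with the action of $T_W$, and we take the sum over $p$.
\end{proof}

The support of this sheaf also has a topological description.

\begin{lemma}\label{lem:Morse}
The variety $\Ch(R^ij_*\shO_U)$ is the union of the closures of the conormal
bundles $T^*_SW$ of those strata $S$ for which
$$H^{i+m-\dim S}(N_S\cap U,\ell_S\cap U;\CC)\ne0.$$
\end{lemma}

\begin{proof}
For a complex $\mathcal P$ that is constructible with respect to the
stratification, consider the normal Morse complex
$\mu_S(\mathcal P)=\derR\Gamma(N_S,\ell_S;\mathcal P)[-\dim S]$. We use two
standard facts; see \cite[Part II, \S6.A]{GM} and \cite[\S10.3 and \S11.3]{KS}.
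First, $\mu_S$ takes perverse sheaves to vector spaces in degree zero, and hence
$\mu_S({}^p\cH^i\mathcal P)=H^i\mu_S(\mathcal P)$. Second, if $\mathcal P$ is the
de Rham complex of a holonomic module, then the characteristic variety of that
module is the union of the closures of the $T^*_SW$ with
$\mu_S(\mathcal P)\ne0$.

By the Riemann--Hilbert correspondence, the de Rham complex of $R^ij_*\shO_U$ is
${}^p\cH^i(\derR j_*\CC_U[m])$. Since $N_S$ and $\ell_S$ are transverse to the
strata, we have
$$H^i\mu_S(\derR j_*\CC_U[m])=H^{i+m-\dim S}(N_S\cap U,\ell_S\cap U;\CC),$$
and the lemma follows.
\end{proof}

\subsection{Proof of the criterion}
For a finite-dimensional representation $V$ of $G$, consider the coherent sheaf
of covariants $\shE_V=(V^\vee\otimes\pi_*\shO_U)^G$ on $X$. If $\chi$ descends,
then by Kempf's descent lemma \cite[Th\'eor\`eme~2.3]{DN} the sheaf $L_\chi$ is
invertible and the natural map $\pi^*L_\chi\to\shO_U$ is an isomorphism. Hence
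$\shE_V\otimes L_\chi^k\simeq\shE_{V\otimes\chi^k}$. Together with
\eqref{eq:same}, this gives
\begin{equation}\label{eq:covariants}
H^i(X,\shE_V\otimes L_\chi^k)\simeq\Hom_G(V\otimes\chi^k,M^i)\simeq
\Hom_G(V\otimes\chi^k,\overline M^i).
\end{equation}
The sum of the right-hand sides over $k\ge0$ is a finitely generated module over
the finitely generated graded algebra
$$R(\chi)=\bigoplus_{k\ge0}R_{\chi^k}.$$
Indeed, if $z$ is a variable of weight $\chi^{-1}$, then these are the
$G$-invariants in $V^\vee\otimes\overline M^i[z]$ and in $R[z]$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The $\chi$-semistable locus is open. The equivalence of (2), (3) and (4)
therefore follows from \eqref{eq:local} and Lemmas~\ref{lem:Koszul} and
\ref{lem:Morse}.

Suppose that (2) holds, and let $i>q$. Every homogeneous element of positive
degree in $R(\chi)$ vanishes on $\Supp\overline M^i$, and so acts nilpotently on
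$\overline M^i$. The finitely generated graded module
$\bigoplus_{k\ge0}\Hom_G(V\otimes\chi^k,\overline M^i)$ is then annihilated by a
power of the ideal $R(\chi)_{>0}$, so it is zero in large degrees. By
\eqref{eq:covariants}, for each $V$ we have
$$H^i(X,\shE_V\otimes L_\chi^k)=0\quad\text{for } k\gg0.$$
Moreover, every coherent sheaf $\shF$ on $X$ is a quotient of some $\shE_V$.
Indeed, since $U$ is quasi-affine, $\pi^*\shF$ is generated by a
finite-dimensional subrepresentation $V^\vee$ of its space of global sections. We
apply the exact functor $\pi_*(-)^G$ to the surjection
$V^\vee\otimes\shO_U\to\pi^*\shF$. Lemma~\ref{lem:test} now gives (1).

Conversely, suppose that $\Supp\overline M^i$ has a $\chi$-semistable point for
some $i>q$. Choose $s\in R_{\chi^d}$, with $d>0$, that does not vanish at this
point. Then $s$ does not act locally nilpotently on $\overline M^i$. As
$\overline M^i$ is a sum of irreducible subrepresentations, there is one of them,
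say $V$, such that $s^kV\ne0$ for all $k\ge0$. We have
$s^kV\simeq V\otimes\chi^{kd}$, hence
$H^i(X,\shE_V\otimes L_\chi^{kd})\ne0$ for all $k\ge0$ by
\eqref{eq:covariants}. Thus $L_\chi$ is not $q$-ample.
\end{proof}

The multiplicities in the characteristic cycle also have a meaning on $X$.
Suppose that $G$ acts freely on the $\chi$-semistable locus $(T^*W)^{\rm ss}$. By
Luna's slice theorem, this locus is then a principal $G$-bundle over
$\Proj R(\chi)$, and $\chi$ defines a line bundle $\shO(1)$ on $\Proj R(\chi)$.

\begin{proposition}\label{prop:volume}
Suppose that $G$ acts freely on $U$ and on $(T^*W)^{\rm ss}$, and let
$\sum m_C[C]$ be the characteristic cycle of $R^ij_*\shO_U$. If a component $C$
meets $(T^*W)^{\rm ss}$, then $C^{\rm ss}/G$ is a projective variety of dimension
$n$. Moreover,
$$\widehat h^i(L_\chi)=\sum_{C^{\rm ss}\ne\emptyset}
m_C\int_{C^{\rm ss}/G}c_1\big(\shO(1)\big)^n.$$
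\end{proposition}

\begin{proof}
The restriction of $\overline M^i$ to $(T^*W)^{\rm ss}$ descends to a coherent
sheaf $\shF$ on $\Proj R(\chi)$. This is the sheaf associated to the finitely
generated module $\bigoplus_{k\ge0}\overline M^i_{\chi^k}$, whose graded pieces
have the finite dimensions $h^i(X,L_\chi^k)$ by \eqref{eq:covariants}. The
algebra $R^G$ therefore acts on this module through a finite-dimensional
quotient. Hence $\Supp\shF$ is projective, the line bundle $\shO(1)$ is ample on
it, and
$$h^i(X,L_\chi^k)=h^0\big(\shF(k)\big)$$
for all sufficiently large and divisible $k$.

Since $G$ is connected, each $C$ is $G$-stable. The quotient map is smooth, so
the cycle of $\shF$ is $\sum m_C[C^{\rm ss}/G]$. Each component has dimension
$m-\dim G=n$. The formula follows from the asymptotic Riemann--Roch theorem and
the homogeneity of $\widehat h^i$.
\end{proof}

\subsection{Quiver moduli and other examples}
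Suppose that $W$ is a representation of $G$. Since $W$ is factorial and $G$ is
connected, every $G$-invariant divisor on $W$ is the divisor of a semi-invariant
rational function. We apply this to the closure of the pullback of a Cartier
divisor on $X$. It follows that every line bundle on $X$ is of the form $L_\chi$,
as asserted in the Introduction.

\begin{proof}[Proof of Corollary~\ref{cor:quiver}]
Here $W$ is the space of representations of the quiver with dimension vector $d$,
and $G=\prod_v{\rm GL}(d_v)$. We identify the character
$\prod_v\det(g_v)^{\chi_v}$ with the vector $\chi=(\chi_v)$. The scalars act
trivially on $W$, so $\chi\cdot d=0$ whenever $\chi$ descends.

The cotangent bundle $T^*W$ is the space of representations of the doubled
quiver. By King's criterion \cite[Proposition~3.1]{King}, up to a global choice
of sign, such a representation is $\chi$-semistable if and only if
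$\chi\cdot e\ge0$ for the dimension vector $e$ of each of its subrepresentations.
The $\chi$-semistable locus thus depends only on the signs in the statement, and
we conclude by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{example}[Points on the line]
Let $X=(\PP^1)^N\git{\rm SL}(2)$, for any ample linearization with nonempty
semistable locus. Suppose that $\shO(a_1,\ldots,a_N)$ descends to a line bundle
$L$ on $X$, where the $a_t$ are arbitrary integers. Then the least $q$ for which
$L$ is $q$-ample depends only on the signs of the $a_t$ and of the sums
$\pm a_1\pm\cdots\pm a_N$.

Indeed, $X$ is a moduli space for the star quiver with dimension $2$ at the
center and dimension $1$ at each of its $N$ leaves. Up to sign, $L$ corresponds
to the vector $\chi$ with entries $a_t$ at the leaves and $-\frac12\sum a_t$ at
the center. Consider a subrepresentation of a representation of the doubled
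quiver. If it has dimension $1$ at the center, then $2\chi\cdot e$ is one of the
above sums. If it has dimension $0$ or $2$ there, then it or its quotient is a
direct sum of simple representations supported at leaves. In that case King's
inequality follows from the inequalities that involve a single $a_t$.
\end{example}

\begin{example}[Toric varieties]
Let $G$ be a torus acting on $W=\CC^m$, with the coordinate $z_t$ of weight
$\gamma_t$, and let $Z$ be a union of coordinate subspaces. We can take as strata
the sets $S_I$ on which exactly the coordinates $z_t$ with $t\in I$ vanish. The
closure of $T^*_{S_I}W$ is a linear space with coordinates $z_t$ for $t\notin I$
and $\partial_{z_t}$ for $t\in I$. It has a $\chi$-semistable point if and only
if
$$\chi\in\cone\big(\{\gamma_t\}_{t\notin I}\cup\{-\gamma_t\}_{t\in I}\big).$$
By Theorem~\ref{thm:criterion}, the characters for which $L_\chi$ is not
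$q$-ample are those lying in certain of these cones, selected by a topological
condition on $I$. This is the form of the description in \cite{BOP}.
\end{example}

Toric varieties and flag varieties have another common generalization, which our
argument does not cover.

\begin{question}
\emph{Do Theorems~\ref{thm:cone} and \ref{thm:partition} hold for all projective
spherical varieties?}
\end{question}

\end{document}
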